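\documentclass[12pt]{elsarticle}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{claim}{Claim}
\newproof{proof}{Proof}
\newproof{selproof}{Proof of Claim \ref{selection}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\journal{arXiv}

\begin{document}
\begin{frontmatter}
\title{Synchronisation, orbit selection and Turing instability in nonlinear networks of planar Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusively coupled networks with a polynomial Hamiltonian $y^2/2+\alpha xy+P(x)$ at each vertex. On any connected graph, every bounded solution either synchronises or converges to one of finitely many equilibria. For $\alpha=0$ and weak coupling of strength $\epsilon$, typical oscillations about a centre with nonzero twist synchronise to an orbit of action $O(\epsilon)$. For generic weights on three or more vertices the coefficient of $\epsilon$ is independent of the initial conditions, and for two vertices we find its limiting distribution. We also settle two conjectures of Tourigny for cubic $P$, one on synchronisation and one on Turing instability of periodic states.
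\end{abstract}
\end{frontmatter}

\section{Introduction}

When identical limit cycle oscillators synchronise, their common motion is known in advance. A planar Hamiltonian system has a continuum of periodic orbits, none of them attracting. For a diffusively coupled network of such systems one must therefore decide both whether it synchronises and which orbit it selects.

Tourigny \cite{Tou17} posed these problems and, extending work of Ren \cite{Ren08}, solved them for harmonic oscillators: the network synchronises to the orbit through the average initial condition. For nonlinear networks, simulations in \cite{Tou17} showed that this rule fails, and the selection problem was left open together with two conjectures. The first is that networks with a cubic potential always synchronise when the two diffusion coefficients are nearly equal. The second is that Turing instability of a centre is inherited by the periodic homogeneous states around it.

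The closest other results that we know of concern different models. Tuna \cite{Tun19} uses mechanical energy and LaSalle's principle to characterise synchronisation of linear oscillators joined by springs and dampers. Bonetto, Jard\'on-Kojakhmetov and Kuehn \cite{Bon24} treat nonlinear pendula, but with coupling that conserves energy. For Lotka--Volterra systems with diffusion, a convex first integral is a classical Lyapunov function \cite{Has78}, and unequal diffusion can destabilise large cycles \cite{Jan00,Abt07b}. Abta, Schiffer and Shnerb \cite{Abt07a} observed for two noisy patches that an amplitude-dependent frequency lets diffusion draw oscillations towards the centre, and this is the mechanism behind our selection result. Turing instability of attracting periodic orbits is studied in \cite{Cha15,Lia26}.

In this paper we treat polynomial potentials of any degree on any connected graph. We first classify the limits of bounded solutions, find the exact threshold for global synchronisation of double wells, and determine in what sense the first conjecture holds. We then prove our main result, Claim \ref{selection}, which describes the orbit selected under weak coupling. Finally we give a necessary and sufficient condition on a cubic Hamiltonian for the second conjecture to hold.

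\section{General theory}

\subsection{Model}
Let $\cG$ be a connected graph on $n\ge2$ vertices with symmetric weights $W_{jk}\ge0$, $W_{jj}=0$, and degrees $d_j=\sum_kW_{jk}$. Its Laplacian $L=\mathrm{diag}(d_j)-W$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ (twice the numbers so denoted in \cite{Tou17}), and its kernel is spanned by $\one=(1,\dots,1)^T$. The network is
\begin{equation}\label{master}
\dot x_j=h_y(x_j,y_j)-D_x(Lx)_j,\qquad \dot y_j=-h_x(x_j,y_j)-D_y(Ly)_j,
\end{equation}
where $D_x,D_y\ge0$ and $\sigma=D_x+D_y>0$. We take
\[
h(x,y)=\tfrac12y^2+\alpha xy+P(x)=\tfrac12(y+\alpha x)^2+Q(x),\qquad Q(x)=P(x)-\tfrac12\alpha^2x^2,
\]
with $P$ a polynomial of degree at least three. This includes the cubic and quartic examples of \cite{Tou17}. A state is \emph{homogeneous} if the points $z_j=(x_j,y_j)$ coincide and \emph{heterogeneous} otherwise. A solution \emph{synchronises} if $z_j-z_k\to0$ as $t\to\infty$ for all $j,k$. A nondegenerate local minimum $x^*$ of $Q$ gives a centre of the planar system, with frequency $\omega=\sqrt{Q''(x^*)}$.

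\subsection{An energy for the network}
The sum $\sum_jh(z_j)$ can increase along solutions \cite{Tou17}, but it can be corrected. Substituting $y=\dot x-\alpha x+D_xLx$ into the second equation of (\ref{master}) gives
\begin{equation}\label{second}
\ddot x+\sigma L\dot x+\nabla U(x)=0,\qquad U(x)=\tfrac12x^TKx+\sum_jQ(x_j),
\end{equation}
where
\[
K=\kappa(L),\qquad \kappa(\lambda)=D_xD_y\lambda^2+\alpha(D_x-D_y)\lambda .
\]
Equilibria thus correspond to critical points of $U$, and
\begin{equation}\label{energy}
\cE=\tfrac12|\dot x|^2+U(x)\qquad\text{satisfies}\qquad \dot\cE=-\sigma\,\dot x^TL\dot x\le0 .
\end{equation}
On homogeneous states $\cE=nh$.

\subsection{Elliptic curves}\label{sscubic}
Suppose $Q$ is cubic, with local minimum $x^*$ and local maximum $x^\circ$. Measure time in units of $1/\omega$ and put $s=(x-x^*)/(x^\circ-x^*)$ and $p=(y+\alpha x)/(\omega(x^\circ-x^*))$. The planar system becomes
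\begin{equation}\label{cubic}
\dot s=p,\qquad \dot p=s^2-s,
\end{equation}
with first integral $E=p^2/2+s^2/2-s^3/3$. The centre and the periodic orbits fill the interior of the homoclinic loop $E=1/6$, namely
\begin{equation}\label{loop}
\cA=\{s<1,\ p^2<\tfrac13(1-s)^2(1+2s)\}.
\end{equation}

\section{Synchronisation}

\subsection{Potentials of arbitrary degree}
We first show that equilibria are the only bounded obstruction to synchronisation.

\begin{claim}\label{dichotomy}
The network (\ref{master}) has at most $(\deg P-1)^n$ equilibria. Every solution that is bounded for $t\ge0$ either converges to a heterogeneous equilibrium or synchronises. In the second case the values $h(z_j)$ converge to a common limit.
\end{claim}
\begin{proof}
The equation $Q'(x_j)+(Kx)_j=0$ expresses $x_j^{\deg P-1}$ as a polynomial of lower total degree. The quotient of $\mathbb{C}[x_1,\dots,x_n]$ by these $n$ equations therefore has dimension at most $(\deg P-1)^n$, which bounds the number of solutions.

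Let $\Gamma$ be the forward limit set of a bounded solution. It is compact, connected and invariant, and $\cE$ is constant on it. By (\ref{energy}), any solution in $\Gamma$ has $L\dot x=0$, so $x_j(t)=u(t)+c_j$ for constants $c_j$. Then (\ref{second}) reads $\ddot u+(Kc)_j+Q'(u+c_j)=0$, and hence $Q'(u+c_j)-Q'(u+c_k)$ is constant in time. If $c_j\ne c_k$, this is a polynomial in $u$ of degree $\deg P-2\ge1$, so $u$ is constant. Thus $\Gamma$ consists of homogeneous states and heterogeneous equilibria. The former form a closed set and the latter a finite set disjoint from it. By connectedness, $\Gamma$ is either one heterogeneous equilibrium or entirely homogeneous, and in the second case $h=\cE/n$ is constant on it. \qed
\end{proof}

Write $\kappa_*=\min_{j\ge2}\kappa(\lambda_j)$. When $\alpha=0$ we have $\kappa_*=D_xD_y\lambda_2^2\ge0$.

\begin{claim}\label{even}
Let $P$ have even degree and positive leading coefficient. Every solution synchronises if either
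\begin{enumerate}
\item[1)] $Q$ has a single critical point and $\kappa_*\ge0$, or
\item[2)] $\kappa_*\ge-\min Q''$.
\end{enumerate}
For the double well $h=y^2/2+x^4/4-x^2/2$, every solution synchronises if and only if $D_xD_y\lambda_2^2\ge1$.
\end{claim}
\begin{proof}
Since $U$ is coercive, all solutions are bounded. Suppose $x$ is a heterogeneous critical point of $U$. In case 1) let $x^*$ be the critical point of $Q$. Then
\[
0=(x-x^*\one)\cdot\nabla U(x)=x^TKx+\sum_j(x_j-x^*)Q'(x_j)>0 .
\]
In case 2) let $\bar x$ be the mean of the $x_j$. As $Q''$ is a nonconstant polynomial,
\[
0=x^TKx+\sum_j(x_j-\bar x)\big(Q'(x_j)-Q'(\bar x)\big)>(\kappa_*+\min Q'')\,|x-\bar x\one|^2\ge0 .
\]
Both are contradictions, so Claim \ref{dichotomy} gives synchronisation.

For the double well $\min Q''=-1$, which proves sufficiency. If $\kappa_*<1$, the Hessian of $U$ at $0$ is negative definite on the plane spanned by $\one$ and an eigenvector for $\lambda_2$. Join the strict minima $\pm\one$ along the line between them, avoiding $0$ by a small semicircle in that plane. On this path $U<0$. The mountain pass theorem then gives a critical point with $U(\one)<U<0$. It is heterogeneous because the homogeneous critical points are $0$ and $\pm\one$. \qed
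\end{proof}

For example, take two double wells with $W_{12}=1$ and $D_x=D_y=D$. Solutions with $z_2=-z_1$ obey $\ddot x_1+4D\dot x_1+(4D^2-1)x_1+x_1^3=0$, so the transition to amplitude death seen numerically in \cite{Tou17} occurs at $D=1/2$. For $D<1/2$ almost all of these solutions tend to $x_1=\pm\sqrt{1-4D^2}$. There the Hessian of $U$ has least eigenvalue $2-12D^2$, so for $D<1/\sqrt6$ these equilibria attract a full neighbourhood, by (\ref{energy}) and Claim \ref{dichotomy}. Hence an open set of initial conditions with both vertices outside the separatrix never synchronises, although simulations in \cite{Tou17} suggested that starting in one family of orbits suffices.

\subsection{Cubic potentials}
A cubic potential is unbounded below, so solutions may escape. The first conjecture of \cite{Tou17} turns out to hold on all of $\cA$ for equal diffusion, and on compact subsets of $\cA$ for nearly equal diffusion. The restriction to compact subsets cannot be removed.

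\begin{claim}\label{elliptic}
Let $Q$ be as in subsection \ref{sscubic}.
\begin{enumerate}
\item[1)] For each $n$ and each compact $\mathcal{C}\subset\cA$ there is $\eta>0$ such that, whenever $|D_x-D_y|\le\eta\sigma$, every solution starting in $\mathcal{C}^n$ synchronises on every connected graph with $n$ vertices.
\item[2)] If $\alpha=0$, $D_x\ne D_y$ and $\sigma\lambda_2\le\omega$, then some solution starting in $\cA^n$ blows up in finite time.
\end{enumerate}
\end{claim}
\begin{proof}
1) We construct a convex first integral and use it as in the Lotka--Volterra case \cite{Has78}. The Hessian of $E$, evaluated on the tangent vector $(E_p,-E_s)$, equals $(1-2s)p^2+s^2(1-s)^2$. For $s\le1/2$ this is positive away from the centre. For $1/2<s<1$ it exceeds $\frac13(1-s)^2(1-s^2)>0$, by (\ref{loop}). Hence $\cA_b=\cA\cap\{E\le b\}$ is convex for $0<b<1/6$. Choose $a<b<1/6$ with $\mathcal{C}\subset\cA_a$. By compactness, $\mathrm{Hess}\,E+N\nabla E\,\nabla E^T$ is positive definite on $\cA_b$ for large $N$, and we also require $e^{N(b-a)}>n$. In the coordinates $(x,y)$, the Hessian of $V=e^{NE}$ then has its eigenvalues on $\cA_b$ in an interval $[c_1,c_2]$ with $c_1>0$. While all vertices lie in $\cA_b$,
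\begin{align*}
\frac{d}{dt}\sum_jV(z_j)&=-\sum_{j<k}W_{jk}\big(\nabla V(z_j)-\nabla V(z_k)\big)^T\mathrm{diag}(D_x,D_y)(z_j-z_k)\\
&\le-\frac\sigma2(c_1-\eta c_2)\sum_{j<k}W_{jk}|z_j-z_k|^2 .
\end{align*}
Take $\eta<c_1/c_2$. Then $\sum_jV(z_j)\le ne^{Na}<e^{Nb}$, so no vertex reaches the boundary of $\cA_b$. LaSalle's principle gives synchronisation.

2) In the variables of (\ref{cubic}) put $u_j=1-s_j$ and $Z=\sum_j(u_j-p_j)$, so that $\dot Z=Z-|u|^2$. Consider a solution defined for all $t\ge0$. If $Z$ were ever negative it would tend to $-\infty$. The mean $\bar u$ obeys $\dot{\bar u}+\bar u=Z/n$, so at some time we would have $\bar s>1$ and $\dot{\bar s}>0$. The inequality $\ddot{\bar s}\ge\bar s^2-\bar s$ would then force blow-up. Hence $Z\ge0$, and
\begin{equation}\label{fatou}
\int_0^\infty e^{-t}|u|^2\,dt\le Z(0).
\end{equation}
Fix an eigenvector of $L$ for $\lambda_2$ and a vector $v$ with positive entries that is not orthogonal to it. Take $u_j(0)=rv_j$ and $p_j(0)=rv_j-r^2v_j^2$. For small $r>0$ these points lie in $\cA$, and $Z(0)=r^2|v|^2$. As $r\to0$, $(u,p)/r$ converges on bounded time intervals to the solution of the linearised system with initial value $(v,v)$. Its $\lambda_2$-mode is governed by the matrix
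\[
-\begin{pmatrix}D_x\lambda_2/\omega&1\\1&D_y\lambda_2/\omega\end{pmatrix}.
\]
The larger eigenvalue is at least $1-\sigma\lambda_2/(2\omega)\ge1/2$, and its eigenvector has nonzero first entry. The initial direction $(1,1)$ has a component along this eigenvector, since it is not itself an eigenvector when $D_x\ne D_y$. So the integral in (\ref{fatou}) diverges for the linearised solution. By Fatou's lemma (\ref{fatou}) fails for small $r$, and these solutions blow up. \qed
\end{proof}

\subsection{The selected orbit}
In this subsection $\alpha=0$ and $(D_x,D_y)=\epsilon(\delta_x,\delta_y)$, where $\delta_x,\delta_y\ge0$ are fixed and $\delta_x+\delta_y=1$. The degree of $P$ is arbitrary. Let $\cA$ be the open region filled by a centre $(x^*,0)$ with $\omega>0$ and its family of periodic orbits. The action $I$ of an orbit is the area it encloses divided by $2\pi$, and its frequency is \cite[\S28]{Lan76}
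\[
\Omega(I)=\omega+\beta I+O(I^2),\qquad \beta=\frac{P''''(x^*)}{8\omega^2}-\frac{5P'''(x^*)^2}{24\omega^4}.
\]
We assume that the twist $\beta$ is nonzero, as it is for every cubic and for the double well.

Draw the initial condition from a fixed probability density on $\cA^n$. If the network synchronises to an orbit in $\cA$ (possibly the centre), let $I_\infty$ be its action, and otherwise put $I_\infty=\infty$. Set
\[
X_\epsilon=|\beta|\,I_\infty/\epsilon .
\]
We call $X_\epsilon$ \emph{bounded in probability} if $\limsup_{\epsilon\to0}\Pr(X_\epsilon>M)\to0$ as $M\to\infty$.

\begin{claim}\label{selection}
The following hold as $\epsilon\to0$.
\begin{enumerate}
\item[1)] On every connected graph, $X_\epsilon$ is bounded in probability.
\item[2)] If exactly one vertex has minimal degree, then $X_\epsilon$ converges in probability to a constant $c(\cG)\ge0$. This constant depends only on the weighted graph, and not on $P$, $\delta_x$ or the initial density.
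\item[3)] If all degrees are equal, then $1/X_\epsilon$ is also bounded in probability.
\item[4)] If $n=2$, $W_{12}=1$ and the density depends only on the initial actions $I_1,I_2$, then $X_\epsilon$ converges in distribution to
\[
\frac{I_1+I_2+2\sqrt{I_1I_2}\cos\phi}{\pi\,|I_1-I_2|},
\]
where $\phi$ is uniform on $[0,2\pi]$ and independent of $(I_1,I_2)$.
\end{enumerate}
\end{claim}

For $n\ge3$, the hypothesis of 2) holds for almost every choice of edge weights. In a harmonic network $I_\infty$ does not depend on $\epsilon$ at all \cite{Tou17}, so any nonzero twist changes the outcome completely.

The proof follows the solution through three stages in the slow time $\tau=\epsilon t$, with primes denoting $d/d\tau$.

\medskip\emph{First stage: bounded slow time.} We use Anosov's averaging theorem \cite{Ano60,Loc88}. It concerns a smooth $O(\epsilon)$ perturbation of an integrable system whose frequencies are rationally independent for almost every value of the actions. On a compact set of initial conditions whose averaged solutions remain in the domain up to slow time $\tau_0$, it states that the difference between the true and averaged actions at $\tau_0$ tends to zero in measure.

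The frequencies $\Omega(I_1),\dots,\Omega(I_n)$ satisfy this hypothesis because $\Omega$ is analytic and nonconstant. The actions obey
\[
I_j'=-\sum_kL_{jk}\big(\delta_x\,\partial_xI(z_j)\,x_k+\delta_y\,\partial_yI(z_j)\,y_k\big).
\]
Along an uncoupled orbit $\nabla I=(-\dot y,\dot x)/\Omega$ has mean zero, so the terms with $k\ne j$ average to zero. For $k=j$ the bracket averages to $\frac1{2\pi}\oint(\delta_y\,y\,dx-\delta_x\,x\,dy)=I_j$. Hence for each fixed $\tau_0$
\begin{equation}\label{anosov}
I_j(\tau_0)-r_j(\tau_0)^2\to0\ \text{in probability},\qquad r_j(\tau)=\sqrt{I_j(0)}\,e^{-d_j\tau/2}.
\end{equation}

\medskip\emph{Second stage: descent to actions of order $\epsilon$.} This takes a slow time of order $\log(1/\epsilon)$, during which all the frequencies approach resonance, so (\ref{anosov}) is not enough. In one degree of freedom the Birkhoff normal form converges \cite{Vey78}. There is thus an analytic coordinate $a=(\omega(x-x^*)-\ii y)/\sqrt{2\omega}+\cdots$ near the centre for which $(|a|^2,\arg a)$ are action-angle variables. In this coordinate (\ref{master}) reads
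\begin{equation}\label{birkhoff}
a_j'=\ii\epsilon^{-1}\Omega(|a_j|^2)a_j-\sum_lL_{jl}\,g(a_l)+O\big(|a_j|\max_l|a_l|\big).
\end{equation}
The remainder is real analytic, and $g$ is a convergent series
\[
g(a)=\sum_{p+q\ge1}g_{pq}a^p\bar a^q=\delta_x\,\mathrm{Re}\,a+\ii\delta_y\,\mathrm{Im}\,a+O(|a|^2)=\tfrac12a+g_{01}\bar a+O(|a|^2).
\]

\begin{claim}\label{descent}
Let $0<\eta\le\mu<1/4$. There are $\bar r,M>0$, independent of $\epsilon$, with the following property. Suppose that $r_{j+1}\le(1-4\mu)r_j$ for all $j<n$ and $\tau\ge\tau_0$, and that at time $\tau_0$
\[
M\sqrt\epsilon\le r_j\le\bar r,\qquad \big||a_j|-r_j\big|\le\eta r_j/2\qquad\text{for all } j .
\]
Then, as long as $r_1\ge M\sqrt\epsilon$, each vertex satisfies
\begin{equation}\label{tracked}
\big||a_j|-r_j\big|\le\eta r_j\qquad\text{or}\qquad\max(|a_j|,r_j)<M\sqrt\epsilon .
\end{equation}
\end{claim}
\begin{proof}
Call a vertex \emph{tracked} when the first inequality in (\ref{tracked}) holds. Fix $m\le n$ and a large number $M_m$. Consider a time interval starting at $\tau_0$ on which
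\begin{equation}\label{boot}
r_m\ge M_m\sqrt\epsilon,\qquad 1,\dots,m\ \text{are tracked},\qquad |a_j|\le(1-2\mu)|a_k|\ \ (k\le m,\ j>k).
\end{equation}
We first prove that, for $\tau_1\le\tau$ in this interval,
\begin{align}
\Big|\log\frac{|a_k(\tau)|}{r_k(\tau)}-\log\frac{|a_k(\tau_0)|}{r_k(\tau_0)}\Big|&\le C(\bar r+M_m^{-2})\qquad(k\le m),\label{E1}\\
\max_{j>m}|a_j(\tau)|&\le C\Big(\max_{j>m}|a_j(\tau_1)|+\sqrt\epsilon\Big).\label{E2}
\end{align}
Here $C\ge1$ and all implied constants are independent of $\epsilon$, of small $\bar r$ and of large $M_m$.

We remove the vertices one at a time, largest first, using correctors of the kind that decouple a fast oscillator from a chain (compare \cite{Hai09}). We show by induction on $k\le m+1$ that there are functions $b_j=a_j+O(\epsilon/r_{k-1})$, $j\ge k$, such that
\begin{equation}\label{Nk}
b_j'=\ii(\epsilon^{-1}\Omega_j+\varphi_j)b_j-\sum_{l\ge k}L_{jl}\,g(b_l)+O\big(r_1|b_j|+\epsilon/r_{k-1}\big).
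\end{equation}
Here $\Omega_j=\Omega(|b_j|^2)$, the functions $\varphi_j$ are real and $O(1)$, and $1/r_0=0$. For $k=1$ this is (\ref{birkhoff}).

Assume (\ref{Nk}) for some $k\le m$. Since $\epsilon/r_{k-1}\le\epsilon/r_k\le r_k/M_m^2$, the modulus $|b_k|$ is comparable to $r_k$, and $|b_j|\le(1-\mu)|b_k|$ for $j>k$. For $j\ne l$ with $\min(j,l)=k$ define
\[
\Psi_{jl}=\sum_{p+q\ge1}\frac{g_{pq}\,b_l^p\,\bar b_l^q}{\ii\,[(p-q)\Omega_l-\Omega_j]} .
\]
The denominators with $p-q\ne1$ are bounded away from zero. Because $\beta\ne0$, those with $p-q=1$ are bounded below in modulus by a positive multiple of $r_k^2$. As a function of $(b_j,b_l)$, $\Psi_{jl}$ is therefore $O(1/r_k)$ with gradient $O(1/r_k^2)$. Every term on the right of (\ref{Nk}) other than $\ii\epsilon^{-1}\Omega_jb_j$ is $O(r_k)$, so
\[
(\epsilon\Psi_{jl})'=\ii\Omega_j\Psi_{jl}+g(b_l)+O(\epsilon/r_k).
\]
The function $\Psi_{kk}=\ii g_{01}\bar b_k/(2\Omega_k)$ satisfies the same relation with $g_{01}\bar b_k$ in place of $g(b_k)$. Put
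\[
\tilde b_j=b_j+\epsilon L_{jk}\Psi_{jk}\quad(j>k),\qquad \tilde b_k=b_k+\epsilon\sum_{l\ge k}L_{kl}\Psi_{kl}.
\]
Then $\tilde b_j-b_j=O(\epsilon/r_k)$ and $|\tilde b_j|^2-|b_j|^2=O(\epsilon)$, so the change in $\epsilon^{-1}\Omega_j$ can be absorbed into $\varphi_j$. For $j>k$ the term $g(b_k)$ cancels, and the $\tilde b_j$ satisfy (\ref{Nk}) with $k+1$ in place of $k$. This completes the induction.

The same computation gives
\[
\tilde b_k'=\ii(\epsilon^{-1}\Omega_k+\varphi_k)\tilde b_k-\tfrac12d_k\tilde b_k+O(r_1r_k+\epsilon/r_k).
\]
Hence $(\log(|\tilde b_k|/r_k))'=O(r_1+\epsilon/r_k^2)$. Both error terms are exponentials in $\tau$, and integrating them gives (\ref{E1}).

For (\ref{E2}) take $k=m+1$ in (\ref{Nk}) and let $b=(b_j)_{j>m}$. Principal submatrices of $L$ are positive semidefinite, so the linear part of $g$ makes a nonpositive contribution to $(|b|^2)'$. Thus $(|b|^2)'\le Cr_1|b|^2+C|b|\epsilon/r_m$. Since $\int r_1\,d\tau=O(1)$ and $\int\epsilon/r_m\,d\tau=O(\sqrt\epsilon)$, Gronwall's inequality gives (\ref{E2}).

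Now choose $\bar r$ small and $M_n$ large, so that (\ref{E1}) implies $||a_k|-r_k|\le3\eta r_k/4$. Set $M_m=4C(2M_{m+1}+1)$ for $m<n$, and $M=M_1$. Suppose the first two conditions in (\ref{boot}) hold. Then the third holds strictly for each $j$ that is tracked, because $(1+\mu)(1-4\mu)<(1-\mu)(1-2\mu)$. It also holds strictly for each $j$ with $|a_j|\le M_m\sqrt\epsilon/4$.

We show by downward induction on $m$ that (\ref{tracked}), with $M_m$ in place of $M$, holds while $r_m\ge M_m\sqrt\epsilon$. For $m=n$ this follows from (\ref{E1}) by continuity. For $m<n$, the induction hypothesis gives both the assertion and (\ref{boot}) up to the time $\tau_1$ at which $r_{m+1}=M_{m+1}\sqrt\epsilon$. At that time $|a_j|\le2M_{m+1}\sqrt\epsilon$ for $j>m$. Afterwards, while (\ref{boot}) persists, (\ref{E2}) gives $|a_j|\le M_m\sqrt\epsilon/4$ for $j>m$, and (\ref{E1}) keeps the other vertices strictly tracked. So (\ref{boot}) persists until $r_m=M_m\sqrt\epsilon$, and the assertion follows. The case $m=1$ is the claim. \qed
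\end{proof}

\emph{Third stage: actions of order $\epsilon$.} Put $\psi_j=\sqrt{|\beta|/\epsilon}\,e^{-\ii\omega\tau/\epsilon}a_j$, and replace $\psi$ by its conjugate if $\beta<0$. We compare the network with the system
\begin{equation}\label{limit}
\psi_j'=\ii|\psi_j|^2\psi_j-\tfrac12(L\psi)_j ,
\end{equation}
which involves only the graph. Its solutions obey $(|\psi|^2)'=-\bar\psi^TL\psi$, so they approach the diagonal $\mathbb{C}\one$ by LaSalle's principle. Let $S(\psi^0)$ be the limit of $|\psi|^2/n$ along the solution starting at $\psi^0$.

\begin{claim}\label{transfer}
Suppose that, along a sequence $\epsilon\to0$, solutions of the network satisfy $\psi(\tau_\epsilon)\to\psi^0$ at some times $\tau_\epsilon$. Then $X_\epsilon\to S(\psi^0)$. Consequently $S$ is continuous and the convergence is uniform for bounded $\psi^0$. Moreover $S>0$ almost everywhere.
\end{claim}
\begin{proof}
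On bounded sets, the equation for $\psi$ differs from (\ref{limit}) by a term $-g_{01}e^{\mp2\ii\omega\tau/\epsilon}L\bar\psi$ and an error that is $O(\sqrt\epsilon)$ in $C^1$. Adding a suitable multiple of $\epsilon e^{\mp2\ii\omega\tau/\epsilon}L\bar\psi$ to $\psi$ removes the first term up to $O(\epsilon)$. So over slow time intervals of bounded length the flow converges to that of (\ref{limit}), in $C^1$ on bounded sets and uniformly in the starting time.

On bounded sets the rescaled energy $\hat\cE=|\beta|(\cE-nP(x^*))/(\omega\epsilon)$ equals $|\psi|^2+O(\epsilon)$. The solutions therefore remain in a fixed ball after $\tau_\epsilon$. For small $\epsilon$, $U$ is strictly convex there, so they synchronise by Claim \ref{dichotomy}, and $\hat\cE$ tends to $nX_\epsilon+O(\epsilon)$. By (\ref{energy}), $\hat\cE'=O(\ell^2)$, where $\ell$ is the distance from $\psi$ to the diagonal.

Along a diagonal solution of (\ref{limit}), the linearised flow in mode $\lambda$ is $e^{-\lambda\tau/2}$ times the derivative of $\psi_1\mapsto e^{\ii|\psi_1|^2\tau}\psi_1$. That derivative has norm at most $1+2|\psi_1|^2\tau$. Hence there is $T$ such that the time-$T$ map contracts transverse vectors by a factor $1/4$ at all diagonal points of the ball. The network also preserves the diagonal. By $C^1$ convergence there is $\ell_0>0$, independent of small $\epsilon$, such that for $\ell\le\ell_0$ the network at least halves $\ell$ in slow time $T$, and increases it by at most a bounded factor in between. So the total future decrease of $\hat\cE$ from such a point is $O(\ell^2)$.

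Given a small $\delta>0$, wait a fixed slow time until the solution of (\ref{limit}) has $\ell<\delta$ and $|\psi|^2$ within $\delta$ of $nS(\psi^0)$. The same then holds for the network when $\epsilon$ is small, so $\limsup|X_\epsilon-S(\psi^0)|=O(\delta)$. This proves convergence along every convergent sequence of states, which implies continuity of $S$ and local uniformity.

Finally suppose $S(\psi^0)=0$. The contraction argument applies to (\ref{limit}) itself, so $\ell$ decays exponentially, and hence so does $|\psi(\tau)|^2=\int_\tau^\infty\bar\psi^TL\psi$. Thus $\psi^0$ lies on the strong stable manifold of the origin, which has real codimension two. \qed
\end{proof}

\begin{selproof}
Up to a null set, $\cA^n$ is a countable union of sets $B\times\mathbb{T}^n$ in action-angle variables, where $B$ is a product of pairwise disjoint compact intervals of positive actions. It suffices to treat the uniform distribution on one such set. For 1)--3) this follows from absolute continuity, and for 4) from approximating the density in $L^1$ by mixtures of such distributions.

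Label the vertices by increasing degree, breaking ties by decreasing initial action. For some $\mu\in(0,1/4)$ we then have $r_{j+1}\le(1-4\mu)r_j$ for all large $\tau$, uniformly on $B$. Given $\eta\le\mu$, fix $\tau_0$ so large that this holds and $r_1(\tau_0)\le\bar r$. By (\ref{anosov}), the hypotheses of Claim \ref{descent} hold with probability tending to one. Call such initial conditions \emph{good}.

\smallskip
1) For good initial conditions, (\ref{tracked}) bounds $\psi$ independently of $\epsilon$ at the time when $r_1=M\sqrt\epsilon$. Now apply Claim \ref{transfer}.

\smallskip
2) Take any sequence of good initial conditions with $\epsilon\to0$, and shift $\tau$ so that $r_1^2=\epsilon e^{-d_1\tau}$. For $j>1$ we have $d_j>d_1$, so $r_j/\sqrt\epsilon\to0$ at each fixed $\tau$. By (\ref{tracked}) and the convergence of flows, a subsequence converges to a solution of (\ref{limit}) on $\mathbb{R}$ such that, as $\tau\to-\infty$,
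\begin{equation}\label{ancient}
R=|\psi_1|^2\ \text{is comparable to}\ e^{-d_1\tau},\qquad \psi_2,\dots,\psi_n\ \text{are bounded}.
\end{equation}
We show that (\ref{ancient}) determines the solution up to a time shift and a constant phase factor. Neither affects $S$, so Claim \ref{transfer} then gives 2), with $c(\cG)$ the value of $S$ on this solution.

For $j\ge2$ put $\zeta_j=\bar\psi_1\psi_j$ and $w_j=W_{1j}$. Let $L_1$ be $L$ with its first row and column deleted, and put $A=\frac12(d_1+L_1)$. Since $\cG$ is connected, $A\ge d_1/2+2\nu$ for some $\nu>0$. With $\zeta^0=-\ii w/2$, equation (\ref{limit}) gives
\[
R'=-d_1R+\mathrm{Re}(w^T\zeta),\qquad \zeta'=-\ii R(\zeta-\zeta^0)-A\zeta+F/R,
\]
where $F_j=\ii|\zeta_j|^2\zeta_j+\frac12(w^T\bar\zeta)\zeta_j$. Therefore $\chi=\zeta-\zeta^0-\ii A\zeta^0/R$ satisfies
\begin{equation}\label{chi}
\chi'=-\ii R\chi-A\chi+G/R,\qquad G=F-\ii A^2\zeta^0+\ii A\zeta^0R'/R,
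\end{equation}
and $G$ is a polynomial in $\chi$, $\bar\chi$ and $1/R$. The quartic terms in $\mathrm{Re}(\bar\chi^TG)$ cancel, so this quantity is $O(|\chi|+|\chi|^3)$. By (\ref{ancient}), $\chi=O(\sqrt R)=O(e^{-d_1\tau/2})$. For very negative $\tau$ it follows that $|\chi|'\le-(d_1/2+\nu)|\chi|+C/R$. Integrating from $-\infty$ gives $\chi=O(1/R)$.

Now use $\varsigma=-d_1^{-1}\log R$ as the time variable. This multiplies the right side of (\ref{chi}) by a real function of $(\chi,R)$ which equals $1+O(1/R)$ and has Lipschitz constant $O(1/R)$ in $\chi$. That right side is $O(1)$ when $\chi=O(1/R)$, and the term $-\ii R\chi$ preserves distances. The difference $\Delta$ of two such solutions thus obeys $d|\Delta|/d\varsigma\le-\frac12d_1|\Delta|$ for very negative $\varsigma$. Since $\Delta$ is bounded as $\varsigma\to-\infty$, it vanishes. So $\zeta$ is a fixed function of $R$ for large $R$, and $(R,\zeta)$ determines $\psi$ up to a phase factor.

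\smallskip
3) Let $d$ be the common degree. For a large constant $N$ define $\tau_N$ by $e^{-d\tau_N}=N\epsilon/|\beta|$. The vector field (\ref{master}) has divergence $-\epsilon nd$. Hence the injective map
\[
(I_j(0),\theta_j(0))_j\longmapsto\big(|\psi_j(\tau_N)|^2/N,\ \arg\psi_j(\tau_N)\big)_j
\]
preserves volume on the good set. If $N$ is large enough, depending on $\eta$, then every vertex is tracked at $\tau_N$, and the map changes each action by a factor $1+O(\eta)$. The image of the good set thus has almost the volume of $B\times\mathbb{T}^n$ and lies within an $O(\eta)$ enlargement of it. The image distribution is therefore within $O(\eta)+o(1)$ of the uniform one in total variation. By Claim \ref{transfer}, for every continuous $f:[0,\infty]\to[0,1]$,
\begin{equation}\label{law}
\limsup_{\epsilon\to0}\Big|\mathbb{E}f(X_\epsilon)-\mathbb{E}f\Big(S\big(\sqrt{NI_1}e^{\ii\theta_1},\dots,\sqrt{NI_n}e^{\ii\theta_n}\big)\Big)\Big|\le C_B\,\eta ,
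\end{equation}
where $(I,\theta)$ is uniform on $B\times\mathbb{T}^n$. Since $S>0$ almost everywhere and $\eta$ is arbitrary, 3) follows.

\smallskip
4) For two vertices we can compute $S$ exactly. Equation (\ref{limit}) shows that $\varrho=(|\psi_1|^2-|\psi_2|^2)/2$ obeys $\varrho'=-\varrho$. After removing a common rotation at rate $|\psi|^2/2$, the variables $u=(\psi_1+\psi_2)/2$ and $v=(\psi_1-\psi_2)/2$ satisfy
\[
u'=\ii\varrho v,\qquad v'=\ii\varrho u-v .
\]
Like Demkov's two-level model \cite{Dem64}, this system is solved by Bessel functions. The identities $dJ_0/d\varrho=-J_1$ and $d(\varrho J_1)/d\varrho=\varrho J_0$ show that $J_0(\varrho)u+\ii J_1(\varrho)v$ is conserved. Letting $\tau\to\infty$ gives
\[
S(\psi)=\big|J_0(\varrho)\,u+\ii J_1(\varrho)\,v\big|^2 .
\]
In (\ref{law}) we have $\varrho=N(I_1-I_2)/2>0$, and
\[
(J_0,J_1)(\varrho)=\sqrt{2/(\pi\varrho)}\,\big(\cos(\varrho-\pi/4),\ \sin(\varrho-\pi/4)\big)+O(\varrho^{-3/2}).
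\]
Hence
\[
S=\frac{I_1+I_2+2\sqrt{I_1I_2}\cos(\theta_1-\theta_2+2\varrho-\pi/2)}{\pi(I_1-I_2)}+O(1/N).
\]
The argument of the cosine is uniform modulo $2\pi$ and independent of the actions. Let $N\to\infty$ and then $\eta\to0$. \qed
\end{selproof}

\section{Pattern formation}
We now allow any $\alpha$ and take $Q$ cubic, as in subsection \ref{sscubic}. Linearise (\ref{second}) about a homogeneous solution $s(t)$ of (\ref{cubic}). In the mode with Laplacian eigenvalue $\lambda>0$ this gives
\begin{equation}\label{mode}
\ddot u+\gamma\dot u+(q-2s(t))u=0,\qquad \gamma=\sigma\lambda/\omega,\qquad q=1+\kappa(\lambda)/\omega^2 .
\end{equation}
We call the homogeneous state \emph{unstable} if some such mode has an exponentially growing solution, and \emph{transversally stable} if all solutions of all such modes decay exponentially.

\subsection{Stationary homogeneous states}
The centre $s=0$ is unstable exactly when $q<0$ in some mode, which is the Turing condition of \cite{Tou17}. This instability need not lead to a stationary pattern.

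\begin{claim}\label{nopattern}
All but at most one of the equilibria of the network have a positive eigenvalue. If the centre is not unstable, or if the weighted graph $\cG$ is vertex-transitive, then the initial conditions of bounded solutions that fail to synchronise form a set of measure zero.
\end{claim}
\begin{proof}
The Hessian $H(x)=K+\mathrm{diag}(Q''(x_j))$ of $U$ is affine in $x$. Suppose it is positive semidefinite at two critical points $x$ and $x+v$. Then
\[
0=\nabla U(x+v)-\nabla U(x)=\tfrac12\big(H(x)+H(x+v)\big)v
\]
forces $H(x)v=H(x+v)v=0$. Subtracting gives $Q'''v_j^2=0$ for all $j$, so $v=0$. Thus $H$ has a negative eigenvalue at all equilibria but at most one. At these, $\Lambda^2+\Lambda\sigma L+H$ is singular for some $\Lambda>0$, and $\Lambda$ is an eigenvalue of the linearisation.

If the centre is not unstable, then $H\ge0$ there. If $\cG$ is vertex-transitive, an equilibrium with $H\ge0$ is fixed by all automorphisms, by uniqueness, and so is homogeneous. In both cases every heterogeneous equilibrium has a positive eigenvalue. Solutions converging to it eventually lie on its local centre-stable manifold, which has positive codimension. Claim \ref{dichotomy} completes the proof. \qed
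\end{proof}

The first alternative always applies when $\alpha=0$. The second shows that the complete graphs simulated in \cite{Tou17} carry no stable stationary pattern.

\subsection{Time-dependent homogeneous states}
The second conjecture of \cite{Tou17} was supported there by an argument for orbits near the centre. The next claim covers orbits of every size.

\begin{claim}\label{turing}
Fix any nonconstant periodic orbit in $\cA$.
\begin{enumerate}
\item[1)] If $|\alpha|\le\omega$, then on every graph and for all $D_x,D_y$, instability of the centre implies instability of the orbit.
\item[2)] If $|\alpha|>\omega$, there is a two-vertex network with $D_x,D_y>0$ in which the centre is unstable and the orbit is transversally stable.
\item[3)] If $\alpha\ne0$, there is a two-vertex network with $D_x,D_y>0$ in which the centre is transversally stable and the orbit is unstable.
\end{enumerate}
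\end{claim}
\begin{proof}
The substitution $w=e^{\gamma t/2}u$ turns (\ref{mode}) into the Hill equation
\begin{equation}\label{hill}
\ddot w=(2s(t)+m)w,\qquad m=\gamma^2/4-q .
\end{equation}
By Floquet theory \cite{Eas73} there is a number $m_0$ with the following properties. For $m<m_0$ every real solution has zeros, and for $m=m_0$ both multipliers equal $1$. For $m>m_0$ there are positive Floquet solutions $w_\pm$ with exponents $\pm\rho(m)$, where $\rho>0$, and these depend analytically on $m$. Put $f(m)=\rho(m)^2-m$. For $m>m_0$ the exponents of (\ref{mode}) are $\pm\rho-\gamma/2$, so the mode grows if $f(m)>q$ and decays if $f(m)<q$.

The key fact is that (\ref{hill}) can be solved at $m=1/4$ for every orbit. Direct substitution using $\ddot s=s^2-s$ shows that
\[
w_\pm=e^{\pm t/2}\,(1-s\mp\dot s)
\]
are solutions. They are positive because (\ref{loop}) gives $|\dot s|<1-s$. Hence $m_0<1/4$, $\rho(1/4)=1/2$ and $f(1/4)=0$.

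Next we show that $f$ is strictly increasing, by a Cauchy--Schwarz argument like that used for the rotation number in \cite{Dei83}. Let $\langle\cdot\rangle$ denote the mean over a period. Put $v_\pm=\dot w_\pm/w_\pm$ and $F=w_+w_-$, normalised so that $v_+-v_-=1/F$. Then $2\rho=\langle1/F\rangle$ and $2v_+=(\dot F+1)/F$. Differentiating $\dot v_++v_+^2=2s+m$ with respect to $m$ and multiplying by $F$ gives
\[
\frac{d}{dt}(F\,\partial_mv_+)+\partial_mv_+=F .
\]
Taking means gives $d\rho/dm=\langle F\rangle$. Since $s$ is not constant, neither is $F$, and so $df/dm=\langle F\rangle\langle1/F\rangle-1>0$. Thus $f(m)$ has the sign of $m-1/4$.

1) We always have $\kappa(\lambda)\ge-|\alpha|\sigma\lambda$, that is, $q\ge1-|\alpha|\gamma/\omega$. So $q<0$ forces $\gamma>1$. Then $m>1/4$ and $f(m)>0>q$.

For 2) and 3) there is a single mode. Fix $\gamma>\omega/|\alpha|$ and vary $D_x,D_y>0$ with their sum held constant. Then $q$ takes every value in $(1-|\alpha|\gamma/\omega,\,1)$, an interval containing $0$. In case 2) choose $\gamma<1$ so close to $1$ that $\gamma^2/4>m_0$. Then $f(\gamma^2/4)<0$, so $f(m)<q$ for small negative $q$. In case 3) choose $\gamma>1$. Then $f(\gamma^2/4)>0$, so $f(m)>q$ for small positive $q$. \qed
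\end{proof}

The example studied in \cite{Tou17} is $h=y^2/2-x^3/3+x+\alpha xy$, for which $\omega^4=\alpha^4+4$. The conjecture therefore holds in that example for every $\alpha$ and every periodic orbit. It fails for $h=(y+2x)^2/2+x^2/2-x^3/3$, where $\alpha=2$ and $\omega=1$. Part 3) also answers in the negative the question in \cite{Tou17} of whether the two instabilities are equivalent.

\section{Concluding remarks}
The energy (\ref{energy}) reduces synchronisation of bounded solutions to a question about finitely many critical points. Selection of the orbit under weak coupling is governed instead by the twist. Vertices with different frequencies lose action independently until their frequencies agree to within $O(\epsilon)$, and only then can they lock.

Several questions remain. We have characterised $c(\cG)$ through the solution (\ref{ancient}), but we have no closed formula for it and have not shown that it is positive. When some but not all vertices tie for the minimal degree, we obtain only the upper bound in Claim \ref{selection}. That claim also excludes centres with $\beta=0$ and solutions that must cross a separatrix. Finally, Claim \ref{turing} concerns linear stability and relies on an identity special to cubic potentials.

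\begin{thebibliography}{99}
\bibitem{Tou17} D.S. Tourigny, Networks of planar Hamiltonian systems, arXiv:1701.03149 (2017).
\bibitem{Ren08} W. Ren, Synchronization of coupled harmonic oscillators with local interaction, Automatica 44 (2008) 3195--3200.
\bibitem{Tun19} S.E. Tuna, Synchronization of small oscillations, arXiv:1808.00322 (2018).
\bibitem{Bon24} R. Bonetto, H. Jard\'on-Kojakhmetov, C. Kuehn, Networks of pendula with diffusive interactions, arXiv:2408.02352 (2024).
\bibitem{Has78} A. Hastings, Global stability in Lotka--Volterra systems with diffusion, J. Math. Biol. 6 (1978) 163--168.
\bibitem{Jan00} V.A.A. Jansen, A.M. de Roos, The role of space in reducing predator--prey cycles, in: The Geometry of Ecological Interactions, Cambridge University Press, 2000.
\bibitem{Abt07b} R. Abta, N.M. Shnerb, Angular velocity variations and stability of spatially explicit prey-predator systems, arXiv:q-bio/0612021 (2006).
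\bibitem{Abt07a} R. Abta, M. Schiffer, N.M. Shnerb, Amplitude dependent frequency, desynchronization, and stabilization in noisy metapopulation dynamics, arXiv:cond-mat/0608108 (2006).
\bibitem{Cha15} J.D. Challenger, R. Burioni, D. Fanelli, Turing-like instabilities from a limit cycle, Phys. Rev. E 92 (2015) 022818.
\bibitem{Lia26} Y. Liang, X.-Q. Zhao, Turing instability for periodic reaction-diffusion systems, arXiv:2611.33442 (2026).
\bibitem{Lan76} L.D. Landau, E.M. Lifshitz, Mechanics, 3rd ed., Pergamon, 1976.
\bibitem{Ano60} D.V. Anosov, Averaging in systems of ordinary differential equations with rapidly oscillating solutions, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960) 721--742.
\bibitem{Loc88} P. Lochak, C. Meunier, Multiphase Averaging for Classical Systems, Springer, 1988.
\bibitem{Vey78} J. Vey, Sur certains syst\`emes dynamiques s\'eparables, Amer. J. Math. 100 (1978) 591--614.
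\bibitem{Hai09} M. Hairer, J.C. Mattingly, Slow energy dissipation in anharmonic oscillator chains, Comm. Pure Appl. Math. 62 (2009) 999--1032.
\bibitem{Dem64} Yu.N. Demkov, Charge transfer at small resonance defects, Sov. Phys. JETP 18 (1964) 138.
\bibitem{Eas73} M.S.P. Eastham, The Spectral Theory of Periodic Differential Equations, Scottish Academic Press, 1973.
\bibitem{Dei83} P. Deift, B. Simon, Almost periodic Schr\"odinger operators III, Commun. Math. Phys. 90 (1983) 389--411.
\end{thebibliography}
\end{document}
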